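\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\om}{\omega}
\newcommand{\ess}{\sigma_{\rm ess}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
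\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Inverse Problem of Trace Class Scattering Theory]{The Inverse Problem of Trace Class Scattering Theory: A Distance Formula and a Littlewood--Richardson Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an arbitrary self-adjoint operator and let $B-A$ be self-adjoint and of trace class. The spectral shift function $\xi$ and the eigenvalues of the scattering matrix $S$ combine into a sequence of phases $\theta_k(\la)\in[0,1]$, $k\in\Z$. We prove two theorems about these data. The first is the identity
$$
\inf_U\|UBU^*-A\|_{\cB_1}=\int_\R\Big(\sum_{k\geq1}\theta_k(\la)+\sum_{k\leq0}(1-\theta_k(\la))\Big)d\la,
$$
where $U$ runs over unitaries with $U-I$ of finite rank. Thus $(\xi,S)$ determines $B$ up to approximate conjugation by such unitaries, with Lipschitz stability. A uniqueness theorem also holds when only the differences of $m$-th powers of resolvents are of trace class.

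The second theorem solves Horn's problem for trace class perturbations of $A$, up to closure in $L^1$. The phases produced by perturbations with prescribed eigenvalues, of either sign, are characterized by a continuous Littlewood--Richardson rule. If the spectrum of $A$ is $\R$ or $[0,\infty)$, the rule reduces to explicit inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be self-adjoint operators in a complex, separable Hilbert space $\cH$, with $V=B-A$ of trace class. Krein's spectral shift function $\xi(\la)=\xi(\la;B,A)$ and the scattering matrix $S(\la)=S(\la;B,A)$ satisfy
\begin{equation}\label{BK}
\det S(\la)=e^{-2\pi i\xi(\la)},\quad \|\xi\|_{L^1}\leq\|V\|_1,\quad \int_\R\|S(\la)-I\|_1\,d\la\leq2\pi\|V\|_1,
\end{equation}
and $\int\xi=\tr V$ (cf.\ \cite{BK}, \cite[Chs.~7, 8]{Ya92}). In particular, they depend continuously on $B$. In \cite{CGLNPS} the continuity of $\xi$ was extended to topologies defined by powers of resolvents. We study the two converse questions: how much of $B$ do $\xi$ and $S$ determine, and which data can occur?

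Both answers use one invariant. Put $\om_k=1$ for $k\leq0$ and $\om_k=0$ for $k\geq1$. For $x\in[0,1]^\Z$ with $x-\om\in\ell^1$, let $s(x)=\sum_k(x_k-\om_k)$. Write the eigenvalues of $S(\la)$ other than $1$, with multiplicity, as $e^{-2\pi iy}$, $0<y<1$. List the numbers $y$ in nonincreasing order, and fill the list out to a two-sided sequence, if necessary, by ones on the left and zeros on the right. A shift of the index changes $s$ by one. By \eqref{BK}, exactly one indexing $\theta(\la)=(\theta_k(\la;B,A))_{k\in\Z}$ satisfies
\begin{equation}
s(\theta(\la))=\xi(\la).
\end{equation}
We call $\theta$ the \emph{phase sequence}. It is a reparametrization of Pushnitski's $\mu$-invariant \cite{Pu}. Where $A$ has no absolutely continuous spectrum, its entries are $0$ or $1$ and it merely records the integer $\xi(\la)$.

For the first result, define
\begin{equation}
d(B,A)=\inf\|UBU^*-A\|_1,
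\end{equation}
the infimum being over unitaries $U$ for which $U-I$ has finite-dimensional range contained in $\dom(A)$. Theorem \ref{tA} states that
\begin{equation}\label{main}
d(B,A)=\int_\R\sum_{k\in\Z}|\theta_k(\la;B,A)-\om_k|\,d\la.
\end{equation}
Consequently, two trace class perturbations $B_1,B_2$ of $A$ have the same $\xi$ and $S$ if and only if $d(B_1,B_2)=0$. If the absolutely continuous spectrum of $A$ is simple or absent, then $d(B,A)=\|\xi\|_{L^1}$.

For matrices, \eqref{main} is the classical consequence of Lidskii's theorem that the trace distance between two unitary orbits is the $\ell^1$-distance between the ordered spectra. Carey and Pincus \cite{CP} classified self-adjoint operators modulo the trace class under \emph{arbitrary} unitaries, an equivalence which forgets the scattering data. The idea that Hamiltonians with the same scattering operator differ by an asymptotically trivial unitary goes back to Ekstein \cite{Ek}; see \cite{BW} for the abstract inverse problem. We are not aware of an earlier bound for $d(B,A)$ in terms of scattering data.

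For the second result, let $v_1^\pm(V)\geq v_2^\pm(V)\geq\cdots$ be the positive eigenvalues of $\pm V$, followed by zeros if there are finitely many. Given $A$ and summable lists $v^\pm$, Theorem \ref{tB} describes the $L^1$-closure of
\begin{equation}\label{range}
\{\theta(\,\cdot\,;A+V,A)\mid v^\pm(V)=v^\pm\}
\end{equation}
by a Littlewood--Richardson rule. No assumption is made on the spectrum of $A$. If $\sigma(A)=\R$, as for the free massless Dirac operator, the eigenvalues of $V$ impose only the trace identity and
\begin{equation}\label{tails}
\sum_{k>q}\int_\R\theta_k\,d\la\leq\sum_{j>q}v_j^+,\quad \sum_{k>q}\int_\R(1-\theta_{1-k})\,d\la\leq\sum_{j>q}v_j^-,\quad q\geq0.
\end{equation}
Corollary \ref{cB} also covers $A=-\Delta$, where bound states enter.

For matrices this is Horn's problem, solved by Klyachko \cite{Kl} and Knutson and Tao \cite{KT}; we use their theorem. For compact $A$, see Bercovici, Li, and Smotzer \cite{BLS}, who gave continuous Littlewood--Richardson rules, and Bercovici, Li, and Timotin \cite{BLT}. With continuous spectrum, individual constraints were known, notably the optimal $L^p$-bounds of Hundertmark and Simon \cite{HS}. Theorem \ref{tB} gives all constraints that persist under $L^1$-limits.

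Both proofs rest on enclosing the system in a finite box and opening the box again. That the level shifts in a large box reproduce the scattering phases is an old principle in physics; Sections \ref{s2} and \ref{s3} make it precise for arbitrary spectral measures. Section \ref{s4} treats matrices, Section \ref{s5} proves the second result, and Appendix \ref{sA} treats the setting of \cite{CGLNPS}.

We close with notation. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\cB_1$ is the trace class. For sequences, $|x|$ is the $\ell^1$-norm, and $\|\theta-\theta'\|_{L^1}=\int|\theta-\theta'|\,d\la$. Entries in $(0,1)$ are called \emph{fractional}. The spectral measure of $A$ is $E_A$, and $m_A(\la)$ is the multiplicity of its absolutely continuous part. For a measure or an integrable function $\Sigma$, we put $\cC\Sigma(z)=\int(y-z)^{-1}d\Sigma(y)$. Values of analytic functions on $\R$ are boundary values from above.

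\section{Phase Sequences and Periodic Sampling}\label{s2}

This section establishes the Lipschitz continuity of $\theta$ and collects the approximation tools needed later.

\begin{hypothesis}\label{h1}
$A$ and $B$ are self-adjoint in $\cH$, and $B-A\in\cB_1$.
\end{hypothesis}

For $0<t<1$, define $\varphi_t(e^{-2\pi iy})=y$ for $t-1<y\leq t$, and put
\begin{equation}\label{mu}
\mu(\la,t)=\sum_k\big(\mathbf 1[\theta_k(\la)>t]-\om_k\big)=\xi(\la)-\tr\varphi_t(S(\la)).
\end{equation}
Then $|\theta-\theta'|=\int_0^1|\mu-\mu'|\,dt$ for any two phase sequences. Moreover,
\begin{equation}\label{comp}
\max\big\{|\xi|,(2\pi)^{-1}\|S-I\|_1\big\}\leq|\theta-\om|\leq|\xi|+\tfrac12\|S-I\|_1.
\end{equation}
For the upper bound, round $\theta$ to a sequence $\theta^*$ of zeros and ones. Then $|\theta-\theta^*|\leq\|S-I\|_1/4$ and $|\theta^*-\om|=|s(\theta^*)|$.

Let $N$ be an invertible $r\times r$ matrix with $\Im N\geq0$. Let $n(N,t)$ be the number of negative eigenvalues of $\Re N-\cot(\pi t)\Im N$, and let $\vt_j(N)$, $1\leq j\leq r$, be the measure of $\{t\in(0,1)\mid n(N,t)\geq j\}$. The polynomial $\det(\Re N-c\Im N)$ does not vanish at $c=-i$, so it has finitely many zeros. Hence $\vt$ is continuous in $N$. If $\Im N>0$, simultaneous diagonalization of $\Re N$ and $\Im N$ gives the sectorial decomposition
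\begin{equation}\label{sect}
N=X^*\diag\big(e^{i\pi\vt_j(N)}\big)X,\quad X\text{ invertible}.
\end{equation}
By continuity, in all cases $\pi\sum_j\vt_j(N)$ is an argument of $\det N$, and $N^{-1}N^*$ has the eigenvalues $e^{-2\pi i\vt_j(N)}$.

We recall the stationary formulas \cite[Chs.~5--8]{Ya92}. Let $B-A=KJK^*$, with $K$ Hilbert--Schmidt and $J$ diagonal with entries $\pm1$. Put $N(z)=J+K^*(A-z)^{-1}K$, and let $Z(\la)$ represent the absolutely continuous component of $K$ in the spectral representation of $A$. For a.e.\ $\la$, the norm limit $N(\la)$ exists and is invertible, $Z(\la)$ is Hilbert--Schmidt, and
\begin{equation}\label{stat}
\Im N(\la)=\pi Z(\la)^*Z(\la),\quad S(\la)=I-2\pi iZ(\la)N(\la)^{-1}Z(\la)^*.
\end{equation}
Also, $\pi\xi$ is the boundary value of the branch of $\arg\det(JN(z))$ vanishing at $i\infty$.

Suppose $K:\C^r\to\cH$ and $J$ has $q$ negative entries. By \eqref{stat}, $S$ and $I-2iN^{-1}\Im N=N^{-1}N^*$ have the same eigenvalues other than $1$. The branch just mentioned is $\pi(\sum_j\vt_j(N(z))-q)$. Therefore
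\begin{equation}\label{fin}
\theta_k(\la)=\vt_{k+q}(N(\la))\ \text{ for }-q<k\leq r-q,\qquad\theta_k(\la)=\om_k\ \text{ otherwise}.
\end{equation}
This is the finite rank case of formulas in \cite{GM}, \cite{Pu}.

\begin{lemma}\label{lip}
Assume Hypothesis \ref{h1}, and let $A',B'\in A+\cB_1$ be self-adjoint. Then
\begin{equation}
\|\theta(\,\cdot\,;B,A)-\theta(\,\cdot\,;B',A')\|_{L^1}\leq\|B-B'\|_1+\|A-A'\|_1.
\end{equation}
If $U$ is unitary, $U-I\in\cB_1$, and $UBU^*\in B+\cB_1$, then $\theta(\,\cdot\,;UBU^*,A)=\theta(\,\cdot\,;B,A)$.
\end{lemma}
\begin{proof}
Since $\theta_k(\la;A,B)=1-\theta_{1-k}(\la;B,A)$, it suffices to take $A'=A$. Suppose first that $B-A$ and $W=B'-B$ have finite rank. If $W\geq0$, we obtain $B'$ by adjoining columns to $K$ and entries $+1$ to $J$. Then $N$ is a principal submatrix of $N'$, so $\theta_k'\geq\theta_k$ by \eqref{fin}. Thus $\|\theta'-\theta\|_{L^1}=\int(\xi'-\xi)=\tr W$. For indefinite $W$, compare both operators with $B+W_+$.

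In general, truncate the Hilbert--Schmidt factors of $B-A$ and $W$ to finitely many columns. By \eqref{stat} the scattering matrices converge in trace norm for a.e.\ $\la$. The spectral shift functions converge a.e.\ along a subsequence. Hence \eqref{mu} converges for a.e.\ $(\la,t)$, and Fatou's lemma applies.

Finally, conjugation by $U$ multiplies both wave operators on the left by $U$, and does not change $\tr(f(B)-f(A))$ for $f\in C_0^\infty(\R)$. So it preserves $S$ and $\xi$.
\end{proof}

We shall often turn approximate eigenvectors into exact ones. If $\{e_n\}\subset\dom(A)$ is orthonormal and $d_n\in\R$, there is a self-adjoint $A'$ with
\begin{equation}\label{exact}
A'e_n=d_ne_n,\quad\|A'-A\|_1\leq3\sum_n\|(A-d_n)e_n\|,
\end{equation}
provided the sum is finite. Indeed, take $A'=A-R-R^*+PR$, where $R=\sum_n((A-d_n)e_n)e_n^*$ and $P=\sum_ne_ne_n^*$.

Call a pair $(A+KJK^*,A)$, with $K:\C^r\to\cH$, \emph{reduced} if
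\begin{equation}\label{red}
A=A_s\oplus A_c\oplus A_\perp,\quad K=K_s\oplus Z(\cdot)\oplus0,
\end{equation}
where $A_s$ is a matrix and $A_c$ is multiplication by $\la$ in $\bigoplus_{l=1}^rL^2(E_l;\C^l)$. Here the $E_l$ are disjoint compact sets, each equal to the support of Lebesgue measure restricted to it. Empty sets $E_l$ are omitted.

\begin{lemma}\label{abs}
$(i)$ Let $D$ be self-adjoint and purely singular in $\cH_D$, with $\sigma(D)\subset\ess(A)$. For every $\ep>0$ there is a unitary $Y:\cH\oplus\cH_D\to\cH$ with $\|Y(A\oplus D)Y^*-A\|_1<\ep$. It can be chosen to fix a given finite-dimensional subspace of $\cH$ pointwise.

$(ii)$ Every pair as in Hypothesis \ref{h1} is a trace norm limit of reduced pairs $(B',A')$ in which $A'$ has the same essential spectrum and the same discrete eigenvalues, with multiplicity, as $A$.
\end{lemma}
\begin{proof}
A purely singular self-adjoint operator $D$ becomes diagonal after an arbitrarily small trace class perturbation $W$ \cite{CP}, \cite{Vo}. The distances of the new eigenvalues from $\sigma(D)$ sum to at most $\|W\|_1$ \cite{Ka}, so they may be taken in $\sigma(D)$. (An unbounded $D$ is first split into bounded pieces.)

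For $(i)$ we may thus assume $D$ diagonal. By \eqref{exact}, a small perturbation of $A$ contains $D\oplus D\oplus\cdots$ as a direct summand orthogonal to the given subspace. This summand absorbs $D$.

For $(ii)$, diagonalize the singular continuous part of $A$ in this way and make $B-A$ of finite rank. Truncate the singular component of $K$ to finitely many eigenvectors. Restrict $Z$ to large compact subsets $E_l$ of $\{\la\mid\rank Z(\la)=l\}$, and use $\ran Z(\la)$ as the fiber.
\end{proof}

Next, let $\nu$ be a locally finite complex measure on $\R$ of period $2$, with mean density $\bar\nu$. Put
$$
\widehat\nu(w)=\lim_{R\to\infty}\int_{-R}^R\frac{d\nu(y)}{y-w}-i\pi\bar\nu,\quad\Im w>0.
$$
Let $h>0$, and let $\sigma$ be uniformly distributed in $[0,2]$. For a compactly supported Borel function $u\in L^1(\R)$, let $[u\nu]$ be the image of $h\,u(h(y+\sigma))\,d\nu(y)$ under $y\mapsto h(y+\sigma)$. Set $x=\la/h-\sigma$.

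We write $F\simeq G$ if $F-G\to0$ as $h\to0$, locally in measure in $(\la,\sigma)$. Similarly, $o(1)$ refers to convergence in probability in $\sigma$. For each $\la$, the variable $x$ is uniformly distributed modulo $2$. Hence a relation $F\simeq G(\la,x)$, with $G$ periodic in $x$, may be substituted into any function which is continuous at almost every value of $G$.

\begin{lemma}\label{samp}
One has $[u\nu](\R)=\bar\nu\int u+o(1)$ and
\begin{equation}
\cC[u\nu](\la)\simeq\bar\nu\,\cC u(\la)+u(\la)\widehat\nu(x).
\end{equation}
\end{lemma}
\begin{proof}
The expected total variation of $[u\nu]$ is $C_\nu\|u\|_{L^1}$. The Cauchy transform is of weak type $(1,1)$ on measures. By linearity and density, we may therefore take $u$ to be the indicator function of an interval $I$. The first claim is then clear. Furthermore, $\cC[u\nu](\la)-\bar\nu\,\cC u(\la)$ is the Cauchy transform at $x$ of $\nu-\bar\nu\,dy$ restricted to $h^{-1}I-\sigma$. As $\nu-\bar\nu\,dy$ has a bounded primitive, this differs from $u(\la)\widehat\nu(x)$ by $O(h/\dist(\la,\partial I))$.
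\end{proof}

\section{The Trace Norm Distance in Terms of Scattering Data}\label{s3}

Our goal here is the proof of \eqref{main}. We begin with the finite box.

Consider a reduced pair. Put $E=\bigcup_lE_l$ and $\la_n=h(n+\sigma)$, $n\in\Z$. Let $\cH_0$ be the direct sum of the space of $A_s$ and one copy of $\C^l$ for each $\la_n\in E_l$. Define
\begin{equation}\label{box}
A_0=A_s\oplus\bigoplus_n\la_nI,\quad K_0=K_s\oplus\big((-1)^nh^{1/2}Z(\la_n)\big)_n,\quad B_0=A_0+K_0JK_0^*.
\end{equation}
Abbreviate $R_0=(A_0-\la)^{-1}$ and $c=\cot\pi x$. For $\nu=\sum_n\delta_n$ one has $\widehat\nu(x)=-\pi(c+i)$. Lemma \ref{samp} thus gives $K_0^*K_0=K^*K+o(1)$ and
\begin{equation}\label{KK}
J+K_0^*R_0K_0\simeq N-\pi(c+i)Z^*Z=\Re N-c\Im N.
\end{equation}
With $\{x\}$ the fractional part of $x$, it follows from \eqref{fin} that
\begin{equation}\label{xi0}
\xi(\la;B_0,A_0)\simeq\mu(\la,\{x\}).
\end{equation}
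The left-hand side is bounded by $r$. With probability tending to one, it is supported in a fixed compact set.

\begin{theorem}\label{tA}
Assume Hypothesis \ref{h1}. Then $d(B,A)=\|\theta(\,\cdot\,;B,A)-\om\|_{L^1}$.
\end{theorem}
\begin{proof}
The inequality $\geq$ follows from Lemma \ref{lip}. Both sides are Lipschitz in $A$ and $B$ for the trace norm, so for the converse we may assume that the pair is reduced. We shall recover $A$ by coupling the box to a continuum through finitely many vectors. We then align $B_0$ with $A_0$ by a unitary which almost fixes those vectors.

\smallskip\noindent{\bf Step 1.} \emph{Choice of a logarithm of $S$.}
Replace $KJK^*$ by $KJ_1^{-1}K^*$, with $J_1$ Hermitian and close to $J$. This replaces $J$ by $J_1$ in $N$. For fixed $\la$, the discriminant of the characteristic polynomial of $S(\la)|_{\ran Z}$ is rational in $J_1$. It is not identically zero: if $\Re N=\pi Z^*HZ+P_{\ker Z}$ with $H=H^*$ acting in $\ran Z$, then $S=(H-i)(H+i)^{-1}$ there. By Fubini's theorem, and after refactorizing the perturbation, we may assume that the fractional entries of $\theta(\la)$ are distinct for a.e.\ $\la$.

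For such $\la$ there is an open interval of $t$ on which
$$
\|\varphi_t(S(\la))\|_1+|\mu(\la,t)|=|\theta(\la)-\om|.
$$
If $\theta_1<\theta_0$, take $t$ between them. Otherwise $\theta_0=\theta_1\in\{0,1\}$, and one takes $t$ near this value. The left-hand side is always at most $2r$, and it vanishes for large $|\la|$. Given $\ep>0$, we can thus find a step function $t(\la)$ such that $\Phi(\la)=\varphi_{t(\la)}(S(\la))$ satisfies
\begin{equation}\label{cost}
\int_\R\big(\|\Phi(\la)\|_1+|\mu(\la,t(\la))|\big)d\la\leq\|\theta-\om\|_{L^1}+\ep.
\end{equation}
By avoiding countably many values of $t$, we also arrange that $e^{-2\pi it(\la)}\notin\sigma(S(\la))$ a.e.

\smallskip\noindent{\bf Step 2.} \emph{Opening the box.}
The function $f_l(z)=\exp\big(\frac12\int_{E_l}(y-z)^{-1}dy\big)$ takes values in the first quadrant. Transferred to the disk, it belongs to $H^p$ for $p<2$, so its Herglotz measure is absolutely continuous. Thus $f_l=1+\cC\rho_l$ with $\rho_l\in L^1$. Almost everywhere on $E_l$ one has $f_l=i\pi\rho_l$ and $\rho_l>0$. Off $E_l$ one has $f_l>0$ and $\rho_l=0$.

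Define $G_l:\C^l\to\cH_0$ by $G_le=((h\rho_l(\la_n))^{1/2}e)_{\la_n\in E_l}$. For $\nu=\sum(-1)^n\delta_n$ one has $\bar\nu=0$ and $\widehat\nu(x)=-\pi/\sin\pi x$. Hence, by Lemma \ref{samp},
\begin{equation}\label{GK}
I+G_l^*R_0G_l\simeq\big(f_l-\pi(c+i)\rho_l\big)I,\quad G_l^*R_0K_0\simeq-\pi\rho_l^{1/2}Z/\sin\pi x.
\end{equation}
Put $\Gamma_le=G_le\oplus\rho_l^{1/2}e$ and
$$
\widetilde A=(A_0\oplus A_c)+\tfrac12\sum_l\Gamma_l\Gamma_l^*,\quad\widetilde B=\widetilde A+K_0JK_0^*.
$$
We claim that
\begin{equation}\label{open}
d(B,A)\leq d(\widetilde B,\widetilde A)+o(1).
\end{equation}
The resolvent formula gives
$$
K_0^*(\widetilde A-\la-i0)^{-1}K_0=K_0^*R_0K_0-\sum_lK_0^*R_0G_l\big(f_lI+I+G_l^*R_0G_l\big)^{-1}G_l^*R_0K_0.
$$
By \eqref{GK}, the $l$-th term of the sum is $\simeq0$ off $E_l$. On $E_l$ it is
$$
\simeq\pi Z^*Z\,\frac{1+c^2}{i-c}=-\pi(c+i)Z^*Z.
$$
This cancels the oscillating term of \eqref{KK}, so $J+K_0^*(\widetilde A-\la-i0)^{-1}K_0\simeq N(\la)$.

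By the Kato--Rosenblum theorem, $\widetilde A\cong A_s\oplus A_c\oplus D$ with $D$ purely singular. Write accordingly $K_0=K_s\oplus\widetilde Z\oplus K_D$. Taking imaginary parts above, $\widetilde Z^*\widetilde Z\simeq Z^*Z$. Since $\|K_0\|_2=\|K\|_2+o(1)$, Scheff\'e's lemma shows that this convergence holds in $L^1$ and that $\|K_D\|_2=o(1)$. The polar decomposition and the Powers--St{\o}rmer inequality give, pointwise,
$$
\min_{O\text{ unitary}}\|O\widetilde Z-Z\|_2^2\leq\big\||\widetilde Z|-|Z|\big\|_2^2\leq\|\widetilde Z^*\widetilde Z-Z^*Z\|_1.
$$
After a measurable change of basis in the fibers, we therefore have $\widetilde Z=Z+o(1)$ in $L^2$.

Outside $E_l$, the spectrum of the $l$-th block of $\widetilde A$ consists of the zeros of the scalar function $f_l+1+G_l^*R_0G_l$, each of multiplicity $l$. Each component of $\R\setminus E_l$ contains at most one zero. At any fixed distance from $E_l$ the function tends uniformly to $2f_l>0$. Since the bounded components have summable lengths, the distances of the zeros from $E_l$ sum to $o(1)$. So a perturbation of trace norm $o(1)$ achieves $\sigma(D)\subset E\subset\ess(A)$. Add the summand $A_\perp$, which cannot increase $d$, and apply Lemma \ref{abs}\,$(i)$ with $Y$ fixing $\ran K$. This proves \eqref{open}.

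\smallskip\noindent{\bf Step 3.} \emph{The local spectrum of $B_0$.}
On $E_l$ put $T=\pi ZN^{-1}Z^*=(I-S)/(2i)$. The resolvent formula, \eqref{KK}, and \eqref{GK} yield, for $\la\in E_l$,
\begin{equation}\label{cot}
\begin{split}
I+G_l^*(B_0-\la)^{-1}G_l&\simeq-\pi\rho_l\big[cI+(1+c^2)T(I-(c+i)T)^{-1}\big]\\
&=-\pi\rho_l\cot\pi(xI-\Phi(\la)).
\end{split}
\end{equation}
Indeed, on an eigenvector of $\Phi$ with eigenvalue $y\neq0$ one has $T^{-1}=\cot\pi y+i$. The bracket is then $(1+c\cot\pi y)/(\cot\pi y-c)=\cot\pi(x-y)$. For $y=0$ the identity is immediate.

Translations are continuous in measure, and $h\sum_nu(\la_n)$ has expectation $\int u$. So within distance $O(h)$ of $\la_n\in E_l$ we may replace $\rho_l$, $\Phi$, $t$ in \eqref{cot} by their values $\varrho_n$, $\Phi_n$, $t_n$ at $\la_n$. More precisely, for all but $o(1/h)$ of these $n$, the Herglotz function $w\mapsto I+G_l^*(B_0-\la_n-hw)^{-1}G_l$ is close, locally in measure on $\R$, to $-\pi\varrho_n\cot\pi(wI-\Phi_n)$.

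If Herglotz functions $g$ converge to a Herglotz function locally in measure on $\R$, their representing measures converge vaguely. (Apply the Poisson formula to the bounded functions $(g+i)^{-1}$.) In our case the measures are $h^{-1}G_l^*E_{B_0}(\la_n+h\,\cdot)G_l$ and $\varrho_n\sum_{k\in\Z}E_{\Phi_n+k}$. The latter has no mass at $t_n-1$ or $t_n$, and between these points it equals $\varrho_nE_{\Phi_n}$. Put
$$
\Delta_n=\la_n+h(t_n-1,t_n],\quad X_n=(h\varrho_n)^{-1/2}E_{B_0}(\Delta_n)G_l.
$$
Call an index $n$ with $\la_n\in E$ \emph{good} if $t(\cdot)$ is constant on $[\la_n-h,\la_n+h]$ and
\begin{equation}\label{good}
\big\|X_n^*\big((B_0-\la_n)/h\big)^kX_n-\Phi_n^k\big\|\leq\ep_h,\quad k=0,1,2.
\end{equation}
If $\ep_h\to0$ slowly enough, only $o(1/h)$ indices are bad. Since the $\rho_l$ are integrable, also $h\sum_{\rm bad}\varrho_n=o(1)$.

The windows $\Delta_n$ of good indices are disjoint. Hence the $Y_n=X_n(X_n^*X_n)^{-1/2}$ are isometries with mutually orthogonal ranges. By \eqref{good},
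\begin{equation}\label{Yn}
\|B_0Y_n-Y_n(\la_n+h\Phi_n)\|\leq Ch\ep_h^{1/2},\quad\Big\|G_l-\sum_{n\text{ good},\,\la_n\in E_l}(h\varrho_n)^{1/2}Y_n\Big\|_2=o(1).
\end{equation}
For the second relation, note that the case $k=0$ of \eqref{good} places all but $o(1)$ of $\|G_l\|_2^2$ in the good windows.

\smallskip\noindent{\bf Step 4.} \emph{Construction of $U$.}
There are $O(1/h)$ good indices. By \eqref{exact} and \eqref{Yn}, there is a Hermitian $B_0'$ with $\|B_0'-B_0\|_1=o(1)$ and $B_0'Y_n=Y_n(\la_n+h\Phi_n)$ for all good $n$. Let $B''$ be its restriction to the orthogonal complement of the ranges of the $Y_n$. Let $A''$ be $A_0$ with the good summands removed. Then
$$
\xi(\,\cdot\,;B'',A'')=\xi(\,\cdot\,;B_0',A_0)-\sum_{n\text{ good}}\xi(\,\cdot\,;\la_n+h\Phi_n,\la_nI).
$$
By \eqref{mu}, the sum is $\simeq\mu(\la,\{x\})-\mu(\la,t(\la))$. It is bounded by $r$. So \eqref{xi0} and bounded convergence show that $\xi(\,\cdot\,;B'',A'')$ tends to $\mu(\la,t(\la))$ in $L^1$.

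Let $U$ be the unitary in $\cH_0$ which takes each $Y_n$ to the embedding of the $n$-th summand, and the eigenvectors of $B''$ to those of $A''$ in order. Then
$$
\|UB_0U^*-A_0\|_1\leq h\sum_{n\text{ good}}\|\Phi_n\|_1+\|\xi(\,\cdot\,;B'',A'')\|_{L^1}+o(1)\leq\|\theta-\om\|_{L^1}+\ep+o(1),
$$
by Lemma \ref{samp} and \eqref{cost}. Moreover, $UG_l=G_l+o(1)$ by \eqref{Yn}. Extending $U$ by the identity, we obtain the same bound for $\|U\widetilde BU^*-\widetilde A\|_1$. Together with \eqref{open}, this proves the theorem.
\end{proof}

\begin{corollary}\label{cA}
Let $B_1,B_2\in A+\cB_1$ be self-adjoint, with data $(\xi_1,S_1)$ and $(\xi_2,S_2)$ relative to $A$. Put $\alpha=\|\xi_1-\xi_2\|_{L^1}$ and $\beta=\int\|S_1-S_2\|_1\,d\la$. Then
\begin{equation}
\max\{\alpha,\beta/(2\pi)\}\leq d(B_1,B_2)\leq\alpha+\beta/2.
\end{equation}
If $m_A\leq1$ a.e., then $d(B_1,B_2)=\alpha$.
\end{corollary}
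\begin{proof}
By the chain rules, $\xi(\,\cdot\,;B_1,B_2)=\xi_1-\xi_2$, and $S(\la;B_1,B_2)$ is unitarily equivalent to $S_1(\la)S_2(\la)^{-1}$. Now use \eqref{comp}. If $\theta$ has at most one fractional entry, then $\theta-\om$ has constant sign, and $|\theta-\om|=|\xi|$.
\end{proof}

\section{Tableaux for Matrix Perturbations of Indefinite Sign}\label{s4}

In this section we put the solution of Horn's problem in a form which survives passage to infinite dimensions.

For a nonincreasing $a\in\R^n$, let $N_a(\la)=\#\{i\mid a_i>\la\}$. A \emph{tableau over $a$} is a finite chain $a=a^0,a^1,\dots,a^p$ of nonincreasing vectors such that
$$
\eta_j:=N_{a^j}-N_{a^{j-1}}\in\{0,1\},\quad\text{and}\quad F_j(\la):=\int_\la^\infty\eta_j\ \text{ is nonincreasing in }j.
$$
Its \emph{outer shape} is $a^p$ and its \emph{content} is $(\int\eta_j)_j$. We put $\ell(\la)=\#\{j\mid F_j(\la)>0\}$. The condition on $\ell^++\ell^-$ below is modeled on the first column condition for Stembridge's rational tableaux \cite{St}.

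\begin{proposition}\label{LR}
$(i)$ Let $A_0,B_0$ be Hermitian matrices with eigenvalues $a,b$. There are tableaux over $a$ and over $b$, with respective contents $v^+(B_0-A_0)$ and $v^-(B_0-A_0)$, which have the same outer shape $c$ and satisfy $\ell^++\ell^-\leq N_c$.

$(ii)$ Suppose that tableaux over $a$ and over $b$ have contents $v^\pm$ and outer shapes $c^\pm$, and that $\ell^++\ell^-\leq\min(N_{c^+},N_{c^-})$ a.e. Put $e=c^+-c^-$ and $y_i=\sum_{k=i}^{n-1}|e_{k+1}-e_k|$. Then there are Hermitian $A_0,B_0$ with eigenvalues $a+y$ and $b+e+y$ such that $v^\pm(B_0-A_0)=v^\pm$.
\end{proposition}
\begin{proof}
We use the hive theorem \cite{Kl}, \cite{KT} (see also \cite{Fu}). Vectors $a,w,b\in\R^n$ are the ordered eigenvalue lists of Hermitian $A_0,V_0,A_0+V_0$ if and only if there is a real array $(g_{ij})_{1\leq j\leq i\leq n}$ with $g_{nj}=w_j$, with $b_i-a_i=\sum_jg_{ij}-\sum_jg_{i-1,j}$, and with
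\begin{gather}
g_{i+1,j}\geq g_{ij}\geq g_{i+1,j+1},\label{GT}\\
D_{ij}(g):=\sum_{k\leq j}(g_{i+1,k}-g_{ik})-\sum_{k<j}(g_{ik}-g_{i-1,k})\leq a_i-a_{i+1},\label{D}
\end{gather}
for $1\leq j\leq i<n$. These are the rhombus inequalities for the hive $a_1+\dots+a_i+g_{i1}+\dots+g_{ij}$. The reflected array $\check g_{ij}=-g_{i,i+1-j}$ also satisfies \eqref{GT}, and subtracting row sums gives
\begin{equation}\label{refl}
D_{i,i+1-j}(\check g)-(b_i-b_{i+1})=D_{ij}(g)-(a_i-a_{i+1}).
\end{equation}

We first translate tableaux into arrays. Given a chain $a^j$, continued as a constant, put $g_{ij}=\sum_{k\leq i}(a_k^j-a_k^{j-1})$ for $i\geq0$, $j\geq1$. The condition $\eta_j\in\{0,1\}$ means $a_i^j\geq a_i^{j-1}\geq a_{i+1}^j$. This is the first half of \eqref{GT} together with \eqref{D}, for all $j\geq1$. In that case $F_j-F_{j+1}$ is bounded, is concave on each component of $\R\setminus\{a_1^j,\dots,a_n^j\}$, and equals $g_{i-1,j}-g_{i,j+1}$ at $a_i^j$. So $F_j\geq F_{j+1}$ is the second half of \eqref{GT}. In particular, $g_{ij}=0$ for $j>i$.

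$(i)$ Take an array $g$ for $(A_0,B_0)$. Let $g^+$ and $g^-$ be the positive parts of $g$ and $\check g$, extended by zero. They satisfy \eqref{GT}. To check \eqref{D} for $g^+$, let row $i$ of $g$ have $k$ positive entries. Then $D_{ij}(g^+)=D_{ij}(g)$ for $j\leq k$, while $D_{ij}(g^+)$ has a constant value $D^*$ for $j>k$. If $k=0$, then $D^*=g^+_{i+1,1}\leq D_{i1}(g)$. Otherwise
$$
D^*=D_{ik}(g)+g^+_{i+1,k+1}+g^+_{i-1,k}-g_{ik},
$$
and each of the two middle terms is at most $g_{ik}$. If one of them vanishes, $D^*\leq D_{ik}(g)$. If both are positive, then $k<i$ and $D^*=D_{i,k+1}(g)+g_{i,k+1}\leq D_{i,k+1}(g)$.

Thus $g^+$ is a tableau over $a$. By \eqref{refl}, $g^-$ is a tableau over $b$. The row sums show that the outer shapes agree. Let $\ell_i^\pm$ be the number of positive entries in row $i$ of $g^\pm$, so that
\begin{equation}\label{rows}
\ell_i^++\ell_i^-\leq i.
\end{equation}
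If $N_c(\la)=i$, then $F_j^\pm(\la)\leq g_{ij}^\pm$. Hence $\ell^++\ell^-\leq N_c$.

$(ii)$ We claim that the arrays $g^\pm$ of the two tableaux satisfy \eqref{rows}. Suppose it first fails at $i$. Since $\ell_i^\pm\leq\ell_{i-1}^\pm+1$, both numbers increase at $i$. Thus $\eta^\pm_j$, with $j=\ell_i^\pm$, equals $1$ on an interval ending at $c_i^\pm$.

Say $c_i^+\leq c_i^-$. Take $\la$ slightly below $c_i^+$, and put $i'=N_{c^+}(\la)$ and $j=\ell_i^+$. Then $\ell^-(\la)\geq\ell_i^-$. Interlacing gives $a_{i'}^{j-1+i'-i}\leq a_i^{j-1}<\la<c_{i'}^+$, so $\ell^+(\la)\geq j+i'-i$. Therefore $\ell^+(\la)+\ell^-(\la)>i'$, contrary to the hypothesis.

Now put $g_{ij}=g_{ij}^+-g^-_{i,i+1-j}$. This array satisfies \eqref{GT}, and its row sums correspond to $(a,b+e)$. By \eqref{rows}, the positive parts of $g$ and $\check g$ are $g^+$ and $g^-$. If $g_{ij}\geq0$, then $D_{ij}(g)=D_{ij}(g^+)\leq a_i-a_{i+1}$. If $g_{ij}<0$, then $D_{i,i+1-j}(\check g)=D_{i,i+1-j}(g^-)\leq b_i-b_{i+1}$. In that case \eqref{refl}, with $b+e$ for $b$, gives $D_{ij}(g)\leq a_i-a_{i+1}+e_{i+1}-e_i$. So \eqref{D} holds with $a+y$ in place of $a$, and the hive theorem applies.
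\end{proof}

\section{Scattering Data of Perturbations With Prescribed Eigenvalues}\label{s5}

We now determine the $L^1$-closure $\Theta(A,v)$ of the set \eqref{range}. Each of its elements evidently has the properties required of $\theta$ in the next hypothesis.

\begin{hypothesis}\label{h2}
$A$ is self-adjoint in $\cH$, $\dim\cH=\infty$, and $v^\pm$ are nonincreasing, nonnegative, summable sequences. The function $\theta$ takes values in the nonincreasing sequences in $[0,1]^\Z$, and $\theta-\om\in L^1(\R;\ell^1)$. For a.e.\ $\la$, $\theta(\la)$ has at most $m_A(\la)$ fractional entries. Finally, $\xi:=s(\theta)$ satisfies $\int\xi=\sum_j(v_j^+-v_j^-)$.
\end{hypothesis}

For $q\in\Z$ let $T_q(x)=\inf_\pi\sum_{k>q}x_{\pi(k)}$, where $\pi$ runs over the finitely supported permutations of $\Z$. This function is concave and $1$-Lipschitz in $\ell^1$. It equals $\sum_{k>q}x_k$ for nonincreasing $x$, and $(s(x)-q)_+$ if $x$ has no fractional entries. Majorization $x\prec y$ means that $s(x)=s(y)$ and $T_q(x)\geq T_q(y)$ for all $q$.

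Let $\Omega=\R\setminus\ess(A)$. A function $\zeta$ is \emph{admissible} if it is integer-valued a.e.\ on $\Omega$ and its distributional derivative there is at most the eigenvalue counting measure of $A$. Thus it jumps upward only at eigenvalues of $A$, and by at most their multiplicity. An $L^1$-bounded family of admissible functions has locally bounded variation in $\Omega$, uniformly. By Helly's theorem its weak limits are admissible.

\begin{definition}
A \emph{tableau} for $(A,\theta,v)$ is a family of nonnegative Lipschitz functions $F_j^\pm$ on $\R$, $j\geq1$, with $\eta_j^\pm:=-(F_j^\pm)'\in[0,1]$, which has the following properties.

{\rm(T1)} $F_1^\pm\geq F_2^\pm\geq\cdots$, and $F_j^\pm(-\infty)\leq v_j^\pm$, with equality if $A$ is bounded.

{\rm(T2)} $\eta(\la)\prec\theta(\la)$ a.e., where $\eta_j=\eta_j^+$ and $\eta_{1-j}=1-\eta_j^-$ for $j\geq1$.

{\rm(T3)} $\eta_1^++\dots+\eta_j^+$ and $\xi+\eta_1^-+\dots+\eta_j^-$ are admissible for every $j\geq0$.

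{\rm(T4)} With $\ell^\pm(\la)=\#\{j\mid F_j^\pm(\la)>0\}$, one has, for a.e.\ $\la$,
$$
\ell^+(\la)+\ell^-(\la)\leq\rank E_A((\la,\infty))+\sum_j\eta_j^+(\la).
$$
\end{definition}

Condition (T3) concerns only the gaps of the essential spectrum, and (T4) only the region above it. The scattering matrix enters through (T2).

We pass between operators and tableaux through sequences of Hermitian matrices $A_n,B_n$ with the following properties, where $\xi_n=\xi(\,\cdot\,;B_n,A_n)$.

\smallskip
(M1) $\limsup_n\rank E_{A_n}(I)\leq\rank E_A(I)$ for compact intervals $I\subset\Omega$, and $\sup_n\|A_n\|<\infty$ if $A$ is bounded.

(M2) $v^\pm(B_n-A_n)\to v^\pm$ in $\ell^1$.

(M3) $\int f\xi_n\to\int f\xi$ and $\liminf_n\int f\,(\xi_n-q)_+\geq\int f\,T_q(\theta)$ for $0\leq f\in C_c(\R)$, $q\in\Z$.

\begin{lemma}\label{nec}
Assume Hypothesis \ref{h2}. If $\theta\in\Theta(A,v)$, then a tableau exists.
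\end{lemma}
\begin{proof}
For a reduced pair with phases $\theta'$, one has $\int_0^1\mu'\,dt=s(\theta')$ and $\int_0^1(\mu'-q)_+dt=T_q(\theta')$. By \eqref{xi0}, these are the weak limits of $\xi(\,\cdot\,;B_0,A_0)$ and $(\xi(\,\cdot\,;B_0,A_0)-q)_+$. Lemmas \ref{lip} and \ref{abs}\,$(ii)$ and a diagonal argument thus give boxes $(B_n,A_n)$ satisfying (M2) and (M3). The eigenvalues of $A_n$ lie in $\sigma(A)$, and those in $\Omega$ have at most their multiplicity for $A$.

Take tableaux $F_j^{\pm,n}$ from Proposition \ref{LR}\,$(i)$. Along a subsequence they converge locally uniformly, and their derivatives converge weak$^*$ in $L^\infty$. Sums over $j$ pass to the limit by (M2). This gives (T1), because for bounded $A$ all $\eta_j^{\pm,n}$ are supported in one compact set. Condition (T2) is the limit of $s(\eta^n)=\xi_n$ and $\sum_{k>q}\eta^n_{\pi(k)}\geq(\xi_n-q)_+$. Condition (T3) holds for each $n$, with $\xi_n$ for $\xi$, and survives weak limits. Finally, $\ell^\pm\leq\liminf_n\ell^{\pm,n}$, so (T4) follows from Fatou's lemma.
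\end{proof}

\begin{lemma}\label{disc}
Assume Hypothesis \ref{h2}. If a tableau exists, then there are matrices satisfying {\rm(M1)--(M3)}.
\end{lemma}
\begin{proof}
Fix $\delta>0$. If $A$ is bounded, let $Q$ be the closed $\delta$-neighborhood of $\ess(A)$. The functions in (T3) are bounded in $L^1$, and are monotone and integer-valued on each side of $\sigma(A)$. Hence they vanish off one compact set, and (T4) gives $F_j^\pm(+\infty)=0$.

If $A$ is unbounded, add $\{|\la|\geq1/\delta\}$ to $Q$. On this set redefine $F_j^\pm$ by linear interpolation, over intervals of length $1+v_1^++v_1^-$, to the constant $0$ on the right and $v_j^\pm$ on the left. In both cases $Q$ is a finite union of closed intervals, and $F_j^\pm$ decreases from $v_j^\pm$ to $0$ within a compact set.

Retain only the indices $j\leq p$, where $p\geq1/\delta$. For bounded $A$ also take $p\geq\ell^\pm(\max Q)$, which is finite by (T4). Divide $Q$ into cells of length at most $\delta$. In a cell $[\alpha,\beta]$, replace $\eta_j^+$ by the indicator function of an interval ending at $\beta$, and $\eta_j^-$ by that of an interval starting at $\alpha$, preserving the integrals. The new functions $F_j^\pm$ are
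$$
\min\{F_j^+(\alpha),F_j^+(\beta)+\beta-\la\}\quad\text{and}\quad\max\{F_j^-(\beta),F_j^-(\alpha)+\alpha-\la\},
$$
so they remain ordered in $j$. Put $\xi'=\sum_{j\leq p}(\eta_j^+-\eta_j^-)$ on $Q$, with the new functions, and $\xi'=\xi$ off $Q$.

Let $\bar\eta$ be the cell average of the truncated sequence $\eta$. All entries of the new sequence are indicator functions of intervals ending at $\beta$. Hence the cell average of $(\xi'-q)_+$ is $T_q(\bar\eta)$. Off $Q$, $\theta$ has no fractional entries and $(\xi'-q)_+=T_q(\theta)$. The truncation error in $L^1$ is at most $\tau_p=\sum_{j>p}(v_j^++v_j^-)$. By concavity of $T_q$ and (T2), the functions $\xi'$ satisfy (M3) as $\delta\to0$.

By (T3), $\xi'$ and the retained $\eta_j^\pm$ are now integer-valued step functions of compact support. Let $a$ list the eigenvalues of $A$ outside $Q$, together with all jump points in $Q$ and one further point $u$, each repeated sufficiently often. Here $u=\max Q$ if $A$ is bounded; otherwise $u\in Q$ lies to the right of all supports. Then $N_a+\xi'=N_b$ for some $b$, and the $\eta_j^\pm$ are tableaux over $a$ and $b$. Their outer shapes satisfy $|c^+-c^-|\leq\tau_p$.

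The hypothesis of Proposition \ref{LR}\,$(ii)$ holds to the left of $u$, because $u$ has high multiplicity. To the right of $u$ it is trivial for unbounded $A$. For bounded $A$ nothing has been altered there, so it is (T4). We obtain matrices with eigenvalues $a+y$ and $b+e+y$, where $|e|\leq\tau_p$ and $2\tau_p\geq y_1\geq y_2\geq\dots\geq0$. As $\delta\to0$ they satisfy (M1) and (M2).

It remains to check that the shifts preserve (M3). For $q\geq0$ one has $(\xi'-q)_+=\sum_i\mathbf 1_{[a_i,b_{i+q})}$. Translate the $i$-th interval by $y_i$, and then adjust its right endpoint. This changes $\int f\,(\xi'-q)_+$ by at most
$$
\|\xi'\|_{L^1}\sup_{|\la-\la'|\leq y_1}|f(\la)-f(\la')|+\|f\|_\infty(qy_1+|e|),
$$
which tends to zero. The same holds for $(-\xi'-q)_+$. The remaining functions in (M3) are linear combinations of these and constants.
\end{proof}

Now let $r=2p$ and $J=I_p\oplus(-I_p)$. As in \eqref{fin}, identify $[0,1]^r$ with the sequences which agree with $\om$ outside $-p<k\leq p$. Let $\theta^{[p]}$ be the corresponding truncation of $\theta$. Write $\Pi(x)$ for the convex hull of the permutations of $x\in[0,1]^r$.

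\begin{lemma}\label{surg}
Assume Hypothesis \ref{h2}. Let $\Sigma$ be a finite nonnegative $r\times r$ matrix measure with $\rank\Sigma(I)\leq\rank E_A(I)$ for all compact intervals $I\subset\Omega$. Put $N=J+\cC\Sigma$ and
$$
\kappa(\la)=\dist_{\ell^1}\big(\vt(N(\la)),\Pi(\theta^{[p]}(\la))\big).
$$
For every $\ep>0$ there is $K:\C^r\to\cH$ such that
$$
\|K^*K-\Sigma(\R)\|_1<\ep,\quad\|\theta(\,\cdot\,;A+KJK^*,A)-\theta^{[p]}\|_{L^1}\leq\int\kappa+\ep.
$$
\end{lemma}
\begin{proof}
By Lemma \ref{lip}, applied in $L^2(\Sigma)$, we may assume that $\Sigma$ has compact support. Choose $R$ so large that outside $[-R,R]$ the measure $\Sigma$ vanishes, $\vt(N)=\om$, and $\theta^{[p]}-\om$ has small integral norm. Put $E=\ess(A)\cap[-R,R]$. On $[-R,R]\setminus E$, neither $\vt(N)$ nor $\theta^{[p]}$ has fractional entries, so $|\vt(N)-\theta^{[p]}|=\kappa$ there. Only $E$ needs modification.

Given $\delta>0$, partition $E$ into finitely many Borel sets $E_l$, and choose matrices $N_l$ with $\Im N_l>0$ and nonincreasing vectors $\theta^l$ as follows. The function $N'=\sum_lN_l\mathbf 1_{E_l}$ is within $\delta$ of $N$ on $E$, outside a set of measure $\delta$, and $\int_E\|\Im(N'-N)\|<\delta$. On $E_l$, the vector $\theta^l$ is within $\delta$ of $\theta^{[p]}$ and has the same number of fractional entries.

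Let $y$ be a point of $\Pi(\theta^l)$ nearest to $\vt(N_l)$. It is the mean of a $1$-periodic step function whose values are permutations of $\theta^l$. Correct the mean of each coordinate to $\vt_j(N_l)$ by setting that coordinate equal to $1$, or to $0$, on a suitable proportion of every step. This costs exactly $|\vt(N_l)-y|$ in $L^1(0,1)$ and creates no fractional entries. Call the result $\zeta^l$. With $X_l$ taken from \eqref{sect} for $N_l$, define
$$
g_l(w)=X_l^*\diag\bigg(\exp\lim_{L\to\infty}\int_{-L}^L\frac{\zeta_j^l(u)\,du}{u-w}\bigg)X_l.
$$
This is a periodic Herglotz function with $g_l(i\infty)=N_l$. Thus $g_l=N_l+\widehat\nu_l$, where $\nu_l\geq0$ is periodic with mean $\Im N_l/\pi$. For a.e.\ real $x$, $\vt(g_l(x))$ is the nonincreasing rearrangement of $\zeta^l(x)$. Hence
\begin{equation}\label{mean}
\int_0^1|\vt(g_l(x))-\theta^l|\,dx\leq\dist_{\ell^1}(\vt(N_l),\Pi(\theta^l)).
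\end{equation}

Let $\Sigma'=\Sigma_{\rm sing}+\sum_l[\mathbf 1_{E_l}\nu_l]$. By Lemma \ref{samp}, $\Sigma'(\R)=\Sigma(\R)+O(\delta)+o(1)$, and
$$
J+\cC\Sigma'\simeq g_l(x)+e(\la)\ \text{ on }E_l,\qquad J+\cC\Sigma'\simeq N+e(\la)\ \text{ off }E.
$$
Here $e=(N-N')\mathbf 1_E+\pi^{-1}\cC(\mathbf 1_E\Im(N'-N))$, which tends to zero in measure as $\delta\to0$.

To discard $e$ we need uniformity in $\delta$. Kolmogorov's inequality for the periodic Herglotz functions $g_l$ and $-g_l^{-1}$ shows that $\|g_l\|+\|g_l^{-1}\|>L$ only on a proportion $C_r(\|N_l\|+\|N_l^{-1}\|)/L$ of a period. Also, $N$ is invertible a.e., and $\vt$ is uniformly continuous where a matrix and its inverse are bounded. Finally, $\vt(J+\cC\Sigma')=\om$ outside a fixed compact set. So \eqref{mean} and bounded convergence give
$$
\|\vt(J+\cC\Sigma')-\theta^{[p]}\|_{L^1}<\int\kappa+\ep
$$
if first $\delta$ and then $h$ are small and $\sigma$ is suitably chosen.

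At $\la\in E_l$, the density of $\Sigma'$ has rank equal to the number of fractional entries of $\zeta^l(x)$, hence at most $m_A(\la)$. On $\Omega$ one has $\Sigma'=\Sigma$. Multiplication by $\la$ in $L^2(\Sigma')$ is therefore equivalent to a direct summand of $A\oplus D$, with $D$ as in Lemma \ref{abs}\,$(i)$. Let $K$ be the embedding of the constant vectors in $L^2(\Sigma')$, followed by the unitary $Y$ of that lemma. The assertion follows from \eqref{fin} and Lemma \ref{lip}.
\end{proof}

With these preparations we can prove the second main result.

\begin{theorem}\label{tB}
Assume Hypothesis \ref{h2}. Then $\theta\in\Theta(A,v)$ if and only if there is a tableau for $(A,\theta,v)$.
\end{theorem}
\begin{proof}
By Lemmas \ref{nec} and \ref{disc}, it suffices to deduce $\theta\in\Theta(A,v)$ from (M1)--(M3). Fix $p$, and put
$$
\ep_p=p^{-1}+\sum_{j>p}(v_j^++v_j^-)+\|\theta-\theta^{[p]}\|_{L^1},\quad\Lambda=\diag(v_1^+,\dots,v_p^+,v_1^-,\dots,v_p^-).
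$$

\noindent{\bf Step 1.} \emph{A limit measure.}
Truncate $B_n-A_n$ to its first $p$ eigenvalues of each sign. Write the result as $K_nJK_n^*$ with $K_n^*K_n\to\Lambda$. Along a subsequence, $\Sigma_n=K_n^*E_{A_n}(\cdot)K_n$ converges vaguely to a measure $\Sigma$. By (M1) it satisfies the hypothesis of Lemma \ref{surg}. Also $\Sigma(\R)\leq\Lambda$, with equality if $A$ is bounded. The functions $N_n=J+\cC\Sigma_n$ converge to $N=J+\cC\Sigma$ in the upper half-plane. We may assume that $\vt(N_n(\la))$ has a weak$^*$ limit $\widetilde\theta$ in $L^\infty$.

We claim that $\vt(N)\prec\widetilde\theta$ a.e. For an injective $r\times k$ matrix $X$ and $\Im M>0$, one has $n(X^*MX,t)\leq\min\{k,n(M,t)\}$. Integration gives the compression inequality (cf.\ \cite{WCKQ})
$$
\sum_j\vt_j(X^*MX)\leq\sum_{j\leq k}\vt_j(M),
$$
and by \eqref{sect} equality holds for some $X$. Take $M=N_n(z)+i\ep I$. For fixed $X$, the left-hand side is a branch of $\pi^{-1}\arg\det(X^*MX)$, hence bounded and harmonic in $z$. Letting $\ep\to0$, we find that $\sum_{j\leq k}\vt_j(N_n(z))$ is at most the Poisson integral of its boundary values, with equality for $k=r$. Now let $n\to\infty$ and then $z\to\la$. This proves the claim.

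By Lemma \ref{lip}, the functions $|\vt(N_n)-\theta(\,\cdot\,;B_n,A_n)|$ have integrals at most $\sum_{j>p}(v_j^++v_j^-)+o(1)$. Let $\delta(\la)$ be the density of the absolutely continuous part of a vague limit of these functions, plus $|\theta-\theta^{[p]}|$. Then $\int\delta\leq\ep_p$. The claim and (M3) give, a.e.,
$$
T_q(\vt(N))\geq T_q(\theta^{[p]})-\delta,\quad|s(\vt(N))-s(\theta^{[p]})|\leq\delta.
$$
By duality and rearrangement, $\kappa$ is the maximum of $\langle w,\vt(N)-\theta^{[p]}\rangle$ over nonincreasing $w\in[-1,1]^r$. Summation by parts gives $\kappa\leq3\delta$. Lemma \ref{surg} now yields $K$ with $K^*K$ arbitrarily close to $\Sigma(\R)$ and
\begin{equation}\label{close}
\|\theta(\,\cdot\,;A+KJK^*,A)-\theta\|_{L^1}<5\ep_p.
\end{equation}

\noindent{\bf Step 2.} \emph{Restoring the mass lost at infinity.}
Suppose $A$ is unbounded, and put $\Gamma=\Lambda-\Sigma(\R)\geq0$. By \eqref{close} and the trace identities, $\tau:=\tr(J\Gamma)=O(\ep_p)$. Choose a unitary $O$ for which $O\Gamma^{1/2}J\Gamma^{1/2}O^*$ has constant diagonal $\tau/r$.

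We may assume that $\ran K\subset\ran E_A(\Delta_0)$ for a bounded interval $\Delta_0$. Choose bounded intervals $\Delta_1,\dots,\Delta_r$ and unit vectors $e_l\in\ran E_A(\Delta_l)$, so that $\Delta_0,\dots,\Delta_r$ have mutual distances at least $L$. Put $\widetilde K=K+(e_1,\dots,e_r)O\Gamma^{1/2}$. Then $\widetilde K^*\widetilde K=K^*K+\Gamma$, and
$$
\widetilde KJ\widetilde K^*=KJK^*+\frac\tau r\sum_le_le_l^*+W,\quad W=\sum_{l\neq l'}E_A(\Delta_l)WE_A(\Delta_{l'}).
$$
Solving Sylvester's equation in each block gives $X=-X^*$ with $[X,A]=-W$ and $\|X\|_1\leq C/L$. Here $C$ is independent of $L$, and $X$ acts in a bounded spectral subspace of $A$. Since $e^XAe^{-X}=A-\int_0^1e^{tX}We^{-tX}dt$,
$$
\big\|e^X(A+\widetilde KJ\widetilde K^*)e^{-X}-(A+KJK^*)\big\|_1\leq|\tau|+C'/L.
$$
By Lemma \ref{lip}, for large $L$ the estimate \eqref{close} holds for $\widetilde K$, with $O(\ep_p)$ on the right. If $A$ is bounded, simply put $\widetilde K=K$.

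In both cases $\widetilde K^*\widetilde K$ is arbitrarily close to $\Lambda$. The nonzero eigenvalues of $\widetilde KJ\widetilde K^*$ are those of $|\widetilde K|J|\widetilde K|$. Hence some $V$ with $v^\pm(V)=v^\pm$ lies within $2\ep_p$ of $\widetilde KJ\widetilde K^*$ in trace norm. Apply Lemma \ref{lip} once more and let $p\to\infty$.
\end{proof}

For the free Laplacian and the free massless Dirac operator, the rule can be solved explicitly.

\begin{corollary}\label{cB}
Assume Hypothesis \ref{h2}, and let $\sigma(A)=I$ be $\R$ or $[0,\infty)$. In the first case put $e_j=0$. In the second, suppose that $\xi(\la)=-\#\{j\mid-e_j<\la\}$ for $\la<0$, where $e_1\geq e_2\geq\dots\geq0$ are the proposed binding energies. Put
$$
t_k^+=\int_I\theta_k\,d\la,\quad t_k^-=\int_I(1-\theta_{1-k})\,d\la,\quad k\geq1.
$$
Then $\theta\in\Theta(A,v)$ if and only if $e_j\leq v_j^-$ for all $j$ and
\begin{equation}\label{maj}
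\sum_{k>q}t_k^\pm\leq\sum_{j>q}w_j^\pm,\quad q\geq0,
\end{equation}
where $w^+=v^+$ and $w^-$ is the nonincreasing rearrangement of $(v_j^--e_j)_j$.
\end{corollary}
\begin{proof}
Pass to $(-B,-A)$, which interchanges the signs, so that $I$ is $\R$ or $(-\infty,0]$. In the latter case, (T2) and (T4) force $F_j^-=0$ and $F_j^+=(e_j-\la)_+$ for $\la\geq0$. These functions satisfy (T2)--(T4) there. On $I$, conditions (T3) and (T4) are void.

Let $P$ be a set of $q$ indices. Then (T2) implies
$$
\sum_{j\notin P}\eta_j^+\geq\sum_{k>q}\theta_k,\quad\sum_{j\notin P}\eta_j^-\geq\sum_{k>q}(1-\theta_{1-k}).
$$
Integrating over $I$ and using (T1) proves necessity.

Conversely, choose $c\in[0,\infty]$ so that $u_j=\min\{v_j^+-e_j,c\}$ has the same sum as $t^+$. By \eqref{maj}, $u$ is majorized by $t^+$ in the usual sense. By Markus's lemma \cite{Ma}, $u=Dt^+$ for a doubly substochastic matrix $D$. Equality of the sums forces column $k$ of $D$ to have sum one whenever $t_k^+>0$. On $I$ put $\eta_j^+=\sum_kD_{jk}\theta_k$, and define $\eta_j^-$ likewise. These functions satisfy (T2), and their integrals $F_j^\pm$ are at most $v_j^\pm$. Finally, rearrange the $F_j^\pm(\la)$ in nonincreasing order for each $\la$. Almost everywhere this only permutes the nonzero derivatives, so it produces a tableau.
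\end{proof}

\begin{remark}
The closure in Theorem \ref{tB} cannot be omitted. Let $A$ be multiplication by $\la$ in $L^2(\R)$, and let $V$ run over the rank one projections. By Corollary \ref{cB}, $\xi=\mathbf 1_{[0,1]}$ is a limit of spectral shift functions. It is not attained, since its perturbation determinant $1-1/z$ would make $0$ an eigenvalue of $A$. \hfill$\diamond$
\end{remark}

\appendix
\section{The Case of Trace Class Differences of Resolvent Powers}\label{sA}

For differential operators, one can often verify only that
\begin{equation}\label{pow}
(B-z)^{-m}-(A-z)^{-m}\in\cB_1,\quad z\in\C\setminus\R,
\end{equation}
for some odd $m$. Following \cite{Ya05}, \cite{CGLNPS}, take a $C^2$ bijection $\varphi$ of $\R$ with $\varphi'\geq c>0$ and $\varphi(\la)=\la^m$ for large $|\la|$. Let $u,w$ be the Cayley transforms of $\varphi(A),\varphi(B)$. Then $w-u\in\cB_1$. The data $S$ and $\xi$ of $(B,A)$ are obtained from those of $(w,u)$ by a change of variable, with $\xi$ defined up to a constant. By the estimates in \cite[Sect.~2]{CGLNPS}, the differences \eqref{pow} tend to zero in $\cB_1$ for all $z$ if and only if $\|w-u\|_1\to0$.

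\begin{theorem}
Assume \eqref{pow}. The following are equivalent.

$(i)$ $S(\la;B,A)=I$ a.e., and $\xi(\,\cdot\,;B,A)$ is constant a.e.

$(ii)$ There are unitaries $U_n$, with $U_n-I$ of finite rank, such that
$$
\|U_n(B-z)^{-m}U_n^*-(A-z)^{-m}\|_1\to0,\quad z\in\C\setminus\R.
$$
\end{theorem}
\begin{proof}
For unitary pairs, $\int\|S-I\|_1$ and the $L^1$-distance from $\xi$ to the constants are at most $C\|w-u\|_1$ \cite{BK}, \cite[Chs.~7, 8]{Ya92}. Both are unchanged when $w$ is conjugated by $U_n$. Thus $(ii)$ implies $(i)$.

Assume $(i)$, and write $w=e^{iX}u$ with $X=X^*\in\cB_1$. Since $1$ is not an eigenvalue of $u$, there is a finite rank $X'$ with $\|X'-X\|_1<\ep$ whose range lies in the spectral subspace $\cH'$ of $u$ for a closed arc omitting $1$. Put $w'=e^{iX'}u$ and restrict to $\cH'$. There $u$ and $w'$ have a common resolvent point on the circle. So $u=e^{ia}$ and $w'=e^{ib}$, where $b-a\in\cB_1$ and both spectra lie in an interval $I=(\alpha,\alpha+2\pi)$. The bounds just quoted, the chain rule, and the invariance principle give
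$$
\int\|S(\la;b,a)-I\|_1\,d\la+\|\xi(\,\cdot\,;b,a)-k\mathbf 1_I\|_{L^1}\leq C\ep
$$
for some constant $k$. By \eqref{BK} we may take $k\in\Z$. Interchanging $a$ and $b$ if necessary, assume $k\geq0$.

Since $\xi(\la;b,a)\leq\rank E_b((\la,\infty))$ a.e., the $k$ largest min-max values $\beta_j$ of $b$ satisfy $\sum_j(\alpha+2\pi-\beta_j)\leq C\ep$. By \eqref{exact}, a perturbation of trace norm $\ep$ makes them eigenvalues. Lower each of these $k$ eigenvalues by $2\pi$, and call the result $b'$. This last step changes neither $e^{ib}$ nor $S$, and it subtracts $\sum_j\mathbf 1_{(\beta_j-2\pi,\beta_j)}$ from $\xi$.

By \eqref{comp} and Theorem \ref{tA}, $d(b',a)\leq C\ep$. Exponentiate, and extend the conjugating unitary $U$ by the identity. Then $\|UwU^*-u\|_1\leq C\ep$, which proves $(ii)$.
\end{proof}

\begin{remark}
For semibounded operators the exact formula persists. Suppose $A,B\geq0$ and $(B+I)^{-m}-(A+I)^{-m}\in\cB_1$, and normalize $\xi$ to vanish on $(-\infty,0)$. Theorem \ref{tA} and the invariance principle give
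$$
d\big((B+I)^{-m},(A+I)^{-m}\big)=m\int_0^\infty\frac{|\theta(\la;B,A)-\om|}{(1+\la)^{m+1}}\,d\la.
$$
Up to constants, the weight is the one in the continuity theorem of \cite{CGLNPS}. \hfill$\diamond$
\end{remark}

\end{document}
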